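\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section} \numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ea}{E_{\al}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[$\al$-harmonic maps of low energy]{Classification of $\al$-harmonic maps of low energy between two-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

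\begin{abstract}
For $\al$ close to $1$ we determine all $\al$-harmonic maps from $S^2$ to $S^2$ of odd degree and Dirichlet energy at most $12\pi$, and all those of even degree and Dirichlet energy at most $16\pi$. Up to isometries there are four: a constant, the identity, one map of degree two and one nonconstant map of degree zero. Both bounds are optimal. The proof rests on a balancing law between holomorphic and antiholomorphic bubbles and on a first order expansion of the energy, both valid under any energy bound. The expansion shows that the energy always approaches its limit from above, which answers a question of Lamm, Malchiodi and Micallef.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^2\subset\R^3$ be the unit sphere. For $u\colon S^2\to S^2$ we write $e(u)=\frac12|\nabla u|^2$ for the energy density and $J(u)$ for the Jacobian, and we consider
\[
E(u)=\int_{S^2}e(u)\,dA,\qquad
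\Ea(u)=\frac12\int_{S^2}(2+|\nabla u|^2)^{\al}\,dA,\quad \al>1 .
\]
The second functional goes back to Sacks and Uhlenbeck \cite{SU}. Its critical points, the $\al$-harmonic maps, are smooth. As $\al\downarrow1$, those of bounded energy subconverge to a harmonic map together with finitely many bubbles. All these limits are rational functions of $z$ or of $\bar z$, and a limit of degree $d$ has energy $4\pi|d|$; see (11.5) in \cite{EL}.

Lamm, Malchiodi and Micallef \cite{LMM1} discovered that most harmonic maps of degree one are not strong limits of $\al$-harmonic maps: if $\al-1$ is small, a critical point of degree one with nearly minimal $\al$-energy is a rotation. They later enlarged the range of energies.

\begin{theorem}[{\cite[Proposition 7.1]{LMM1}, \cite[Theorem 1.4]{LMM2}}]\label{t:old}
For each $\eta>0$ the following holds once $\al-1>0$ is small enough. An $\al$-harmonic map of degree zero with $E\leqslant8\pi-\eta$ is constant, and one of degree $\pm1$ with $\Ea\leqslant 8^{\al}2\pi-\eta$ belongs to $O(3)$.
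\end{theorem}

In \cite{LMM2} they also found $\al$-harmonic maps of degree zero whose energy tends to $8\pi$ from above. They asked whether it can tend to $8\pi$ from below, and reported preliminary numerical evidence that it might. Gao and Zhu \cite{GZ} recently proved that $\al$-harmonic diffeomorphisms of $S^2$ are isometries for every $\al>1$, and characterised isometric equators in $S^n$ by their Morse index. Other approximations of $E$ are treated in \cite{HLM,Gi}, and other domains in \cite{Sh}. As far as we know, the existing classification theorems for $\al$-harmonic maps of $S^2$ do not go beyond constants and isometries.

Our main result removes $\eta$ from Theorem \ref{t:old}, doubles the energy range in degree zero, and covers all other degrees. We call $u$ and $A\circ u\circ B$ \emph{congruent} if $A,B\in O(3)$.

\begin{theorem}\label{t:main}
There is $\overline\al>1$ such that, for $1<\al\leqslant\overline\al$, there are $\al$-harmonic maps $U_\al$ of degree two and $V_\al$ of degree zero with the following property. Let $u\colon S^2\to S^2$ be $\al$-harmonic.
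\begin{enumerate}
\item[(i)] If $\deg u$ is odd and $E(u)\leqslant12\pi$, then $u\in O(3)$.
\item[(ii)] If $\deg u$ is even and $E(u)\leqslant16\pi$, then $u$ is constant or is congruent to $U_\al$ or $V_\al$.
\end{enumerate}
Both maps are rotationally symmetric. As $\al\downarrow1$, $U_\al$ converges smoothly to $z\mapsto z^2$, while $V_\al$ develops two bubbles at antipodal points and
\[
E(V_\al)=8\pi+8\pi(\al-1)+o(\al-1).
\]
\end{theorem}

Thus the question of \cite{LMM2} has a negative answer. Also, up to congruence, $z^2$ is the only harmonic map of degree two which is a strong limit of $\al$-harmonic maps. By Jensen's inequality $\Ea\geqslant2\pi(2+E/2\pi)^\al$, so the hypotheses in (i) and (ii) are implied by $\Ea\leqslant8^\al2\pi$ and $\Ea\leqslant10^\al2\pi$ respectively.

There is a counterpart in every degree. On the manifold $\Rat_d$ of rational maps of degree $d$ define
\[
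H(R)=\int_{S^2}(1+e(R))\log(1+e(R))\,dA .
\]

\begin{theorem}\label{t:degd}
Let $d\geqslant0$, let $\al_k\downarrow1$, and let $u_k$ be $\al_k$-harmonic maps of degree $d$ with $E(u_k)\leqslant4\pi(d+2)$. Then a subsequence converges smoothly to a critical point of $H$ on $\Rat_d$.
\end{theorem}

\begin{remark}
None of the constants $12\pi$, $16\pi$, $4\pi(d+2)$ can be increased. In Section \ref{s:other} we construct, for every $d\geqslant 0$, $\al$-harmonic maps of degree $d$ whose energy tends to $4\pi(d+2)$.
\end{remark}

Both theorems depend on a description of bubbling at arbitrary energy. The limit of a sequence of bounded energy is a finite tree with a harmonic map $\omega_v$, possibly constant, at each vertex $v$. The root carries the weak limit, and the edges correspond to necks; see Section \ref{s:necks}. A \emph{junction} is a connected component of what remains of the tree when the vertices with nonconstant $\omega_v$ are deleted and all open edges are kept. An \emph{end} of a junction $\cJ$ is a pair $(v,\ell)$, where $\omega_v$ is nonconstant and $\ell$ is an edge of $\cJ$ at $v$. Let $\partial^+\cJ$ and $\partial^-\cJ$ be the sets of ends with $\omega_v$ holomorphic and antiholomorphic respectively. Let $n(v,\ell)\geqslant1$ be the multiplicity of $\omega_v$ at the point where $\ell$ is attached. Finally, let $m(\ell)$ be the sum of $|\deg\omega_{v'}|$ over the vertices $v'$ which $\ell$ separates from the root.

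\begin{theorem}\label{t:bubble}
Let $\al_k\downarrow1$ and let $u_k\colon S^2\to S^2$ be $\al_k$-harmonic maps of bounded Dirichlet energy which converge to a bubble tree. Then at every junction
\begin{equation}\label{eq:balance}
\mu(\cJ):=\sum_{(v,\ell)\in\partial^+\cJ}\frac{m(\ell)}{n(v,\ell)}
=\sum_{(v,\ell)\in\partial^-\cJ}\frac{m(\ell)}{n(v,\ell)}\geqslant1,
\end{equation}
and
\begin{equation}\label{eq:expansion}
E(u_k)=4\pi\sum_v|\deg\omega_v|+8\pi(\al_k-1)\sum_{\cJ}\mu(\cJ)+o(\al_k-1).
\end{equation}
\end{theorem}

In particular both orientations meet at every junction. The leading term of \eqref{eq:expansion} is the energy identity of Li and Zhu \cite{LZ}. The positive second term is in the spirit of the repulsion between bubbles of opposite orientation found by Topping \cite{To} for almost harmonic maps.

The paper is organised as follows. Section \ref{s:mob} contains the conservation laws and a convexity property of the M\"obius action. In Section \ref{s:necks} we estimate the maps on the necks. In Section \ref{s:bubble} we split them locally into holomorphic and antiholomorphic parts, and obtain Theorem \ref{t:bubble} from Cauchy's theorem. Section \ref{s:strong} deals with smooth limits and finds the critical points of $H$ in degrees at most two. Section \ref{s:zero} proves symmetry and uniqueness in degree zero. Theorems \ref{t:main} and \ref{t:degd} are deduced in Section \ref{s:pf}, and the examples are given in Section \ref{s:other}. We do not use Theorem \ref{t:old}.

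\section{Conservation Laws and M\"obius Transformations}\label{s:mob}

\subsection{The equation and its conservation laws}
Put $\be=\al-1\in(0,1]$ and
\[
F(e)=\frac{(1+e)^\al-1}{\al},\qquad w=F'(e)=(1+e)^\be,\qquad Q(e)=eF'(e)-F(e).
\]
Then $Q'=\be e(1+e)^{\be-1}$ is increasing and at most $\be w$. Moreover
\begin{equation}\label{eq:Q}
\be\big(e-\log(1+e)\big)\leqslant Q\leqslant\be w\big(e-\log(1+e)\big),
\qquad Q\geqslant c\be e^{\al}\ \text{ if }e\geqslant1 .
\end{equation}
We evaluate these functions at $e=e(u)$, and we write $\ee$ for the base of the exponential.

Let $z=x+iy$ be a conformal coordinate in which the metric is $\nu|dz|^2$. From now on derivatives are Euclidean, so that $e=|\nabla u|^2/2\nu$. The $\al$-harmonic maps are the critical points of $\cF_\be(u)=\int F(e(u))\,dA$, that is, the solutions of
\begin{equation}\label{eq:EL}
\Div(w\nabla u)+w|\nabla u|^2u=0 .
\end{equation}
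Expanding the divergence gives
\begin{equation}\label{eq:tension}
\big|\Delta u+|\nabla u|^2u\big|\leqslant C\be\big(|\nabla^2u|+|\nabla\log\nu|\,|\nabla u|\big).
\end{equation}
We also have $\Div(w\,u\times\nabla u)=0$. Every circle $\gamma\subset S^2$ bounds a disc, so
\begin{equation}\label{eq:flux}
\int_\gamma w\,u\times\partial_nu\,ds=0 .
\end{equation}

The tensor $T_{ij}=w\,\partial_iu\cdot\partial_ju-\nu F\delta_{ij}$ has trace $2\nu Q$, and $\partial_iT_{ij}=Q\,\partial_j\nu$ by \eqref{eq:EL}. For the weighted Hopf differential $\Phi\,dz^2$, where $\Phi=2w\,u_z\cdot u_z$, this reads
\begin{equation}\label{eq:hopf}
\partial_{\bar z}\Phi=-\nu\,\partial_zQ .
\end{equation}
Let $\gamma$ bound the disc $B=\{|z-z_0|<r\}$ and put $z-z_0=\ee^{t+i\theta}$. The divergence theorem, applied to $T$ contracted with $z-z_0$, gives the Pohozaev identity
\begin{equation}\label{eq:poh}
\Pi(\gamma)+\int_\gamma r^2\nu Q\,d\theta=\int_B\big(2+(z-z_0)\cdot\nabla\log\nu\big)Q\,dA,
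\end{equation}
where
\[
\Pi(\gamma)=\frac12\int_\gamma w\big(|u_t|^2-|u_\theta|^2\big)\,d\theta=\im\int_\gamma(z-z_0)\Phi\,dz .
\]

\subsection{Convexity along dilations}
The metrics of curvature one which are conformal to the standard metric $g_{S^2}$ are
\[
D^{-2}g_{S^2},\qquad D=\cosh\sigma-(a\cdot x)\sinh\sigma,\quad a\in S^2,\ \sigma\in\R,
\]
where $x\in S^2$ is the position vector. We call them \emph{round}. Passing to another round metric on the domain is the same as composing $u$ with a M\"obius transformation.

\begin{lemma}\label{l:convex}
Let $P$ be smooth on $[0,\infty)$ with $P(0)=0$, and suppose that $q(e)=eP'(e)-P(e)$ is convex and is positive for $e>0$. Let $u$ be smooth and nonconstant, fix $a$, and put $G(\sigma)=\int P(D^2e(u))D^{-2}\,dA$. Then
\[
G'(0)=-2\int q(e)\,(a\cdot x)\,dA,\qquad
G''\geqslant2\int q(D^2e)\big(1-(D'/D)^2\big)D^{-2}\,dA>0 .
\]
\end{lemma}

\begin{proof}
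Put $b=D'/D$. We have $b'=1-b^2=(1-(a\cdot x)^2)D^{-2}$ and $G'=2\int q(D^2e)\,b\,D^{-2}dA$. With $\tilde e=D^2e$, a second differentiation gives
\[
G''=\int\Big(4\big(\tilde e\,q'(\tilde e)-q(\tilde e)\big)b^2+2q(\tilde e)(1-b^2)\Big)D^{-2}\,dA .
\]
The first term is nonnegative because $q$ is convex and $q(0)=0$.
\end{proof}

The lemma applies to $P=F$, where $q=Q$, and to $P=(1+e)\log(1+e)$, where $q=e-\log(1+e)$. In particular every $\al$-harmonic map satisfies the identity of Kazdan--Warner type
\begin{equation}\label{eq:KW}
\int_{S^2}Q\,x\,dA=0,
\end{equation}
versions of which are also used in \cite{LMM1,GZ}.

\section{Estimates on the Necks}\label{s:necks}

Here and in the next section $u_k$ is a sequence of $\al_k$-harmonic maps of bounded Dirichlet energy, with $\al_k\downarrow1$. We omit the index $k$, and all statements are meant for large $k$.

\subsection{The bubble tree}
Suppose that $|\nabla\log\nu|$ is bounded on a plane domain $\Omega$, and that either $|\nabla u|$ is bounded or the energy is small there. The term $\be|\nabla^2u|$ in \eqref{eq:tension} can be absorbed in the $L^p$ estimates for the Laplacian, and one obtains, as in Section 3 of \cite{SU},
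\begin{equation}\label{eq:int}
\|\nabla u\|_{W^{1,4}(\Omega')}\leqslant C\|\nabla u\|_{L^2(\Omega)},\qquad\Omega'\Subset\Omega .
\end{equation}
This estimate, the removal of point singularities, and the lower bound $4\pi$ for the energy of a bubble are all that the usual construction of a bubble tree requires; see \cite{SU,Pa,LW}. For a subsequence and a suitable stereographic coordinate $z$, it gives a finite rooted tree with the following properties.
\begin{itemize}
\item Each vertex $v$ has a centre $z_v$ and a scale $r_v$, depending on $k$. For the root they are $0$ and $1$. If $v'$ is a child of $v$, then $r_{v'}/r_v\to0$ and $(z_{v'}-z_v)/r_v$ converges, with different limits for different children. These limits, together with $\infty$ if $v$ is not the root, are the \emph{nodes} of $v$.
\item The maps $u(z_v+r_vz)$ converge to a harmonic sphere $\omega_v$ in $C^1_{\rm loc}$ away from the nodes. We call $v$ constant, holomorphic, and so on, if $\omega_v$ is. A constant vertex other than the root has at least two children.
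\item The \emph{neck} of the edge $vv'$ is $\{r_{v'}/\delta\leqslant|z-z_{v'}|\leqslant\delta r_v\}$, where $\delta$ is small. In the coordinates $z-z_{v'}=\ee^{t+i\theta}$ we have $\sup|\nabla u|=o_\delta$ on the neck.
\end{itemize}
Here $o_\delta$ denotes any quantity with $\lim_{\delta\to0}\limsup_{k\to\infty}|o_\delta|=0$. The complement of the necks has one component for each vertex, its \emph{thick part}. If there is no edge, the convergence is smooth by Schauder theory. For the rest of this section we assume that there is an edge.

Changing the scales by bounded factors, we may assume that all $\log r_v$ are integers, and we only use $\delta$ for which $\log\delta$ is an integer. Fix a small $\delta_0$ and cut the corresponding necks into cylinders of length one. These cylinders and the thick parts for $\delta_0$ are the \emph{cells}.

A suitable M\"obius coordinate identifies each cell with a bounded plane domain, bounded by circles, which converges as $k\to\infty$. For cylinders we use a fixed annulus, or equivalently $(t,\theta)$. Norms on a cell refer to its coordinate. In it $|\nabla u|$ and $|\nabla\log\nu|$ are bounded, and the coordinates of adjacent cells are uniformly comparable. We write $K^*$ for the cell $K$ enlarged by a thin collar of fixed width, and
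\[
M(K)=\|\nabla u\|_{L^2(K)} .
\]
Constants do not depend on $k$, on the cell, or, unless indicated, on $\delta$.

Given a junction and $\delta\leqslant\delta_0$, let $\Omega_\delta$ be the union of the necks and thick parts, for the parameter $\delta$, of its edges and vertices. It is a union of cells, and it has one boundary circle $\gamma_{v,\ell}$ for each end.

\subsection{Decay and length}
We use the three circle method of Qing and Tian \cite{QT}; see \cite{LQ} for a general account which includes $\al$-harmonic maps.

\begin{lemma}\label{l:flux}
Let $M>0$, suppose that $|\nabla u|\leqslant CM$ on a cell, and let $\gamma$ be one of its boundary circles. Then $|\int_\gamma u\times\partial_nu\,ds|\leqslant C\be M$.
\end{lemma}

\begin{proof}
Let $\nu_0$ be a value of $\nu$ on the cell, and put $\xi=|\nabla u|/M$ and $w_0=(1+M^2/\nu_0)^\be$. The ratio $(1+e)/(1+M^2/\nu_0)$ lies between $c\xi^2$ and $C$. Hence $|w/w_0-1|\,\xi\leqslant C\be\xi(1+|\log\xi|)\leqslant C\be$. Now divide \eqref{eq:flux} by $w_0$.
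\end{proof}

\begin{lemma}\label{l:three}
Let $\kappa>0$ not be an integer. There is $\ep>0$ such that, if $|\nabla u|\leqslant\ep$ on three consecutive cylinders $K_1,K_2,K_3$, then the numbers $M_j=M(K_j)$ satisfy:
\begin{enumerate}
\item[(a)] $M_2\leqslant\ee^{-1/2}\max\{M_1,M_3\}$;
\item[(b)] if $M_2\geqslant\ee^\kappa M_1$, then $M_3\geqslant\ee^\kappa M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of the statements fails along a sequence with $\ep\to0$ and $k\to\infty$. Then $M_2>0$ and $M_1,M_3\leqslant CM_2$. By \eqref{eq:tension} and \eqref{eq:int}, a subsequence of $(u-\text{const})/M_2$ converges in $C^1_{\rm loc}$ to a harmonic function $\phi$ with values in a tangent plane of $S^2$. Write $\phi_t-i\phi_\theta=\sum_n a_n\ee^{n(t+i\theta)}$. Then
\[
\int_{K_j}|\nabla\phi|^2=\sum_nc_n\ee^{2n(j-2)},\qquad \sum_nc_n=1,
\]
where $c_n$ is a positive multiple of $|a_n|^2$. Lemma \ref{l:flux} gives $a_0=0$. By Fatou's lemma, the failure of (a) implies $\sum c_n\cosh2n\leqslant\ee<\cosh2$, and the failure of (b) implies $\sum c_n\cosh2(n-\kappa)\leqslant1$. Both are impossible.
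\end{proof}

Under a bound on $\Ea$, the energy identity, the absence of necks and the convergence $w\to1$ are due to Li and Zhu \cite{LZ}; the use of \eqref{eq:poh} on necks goes back to \cite{LW}. We need the following quantitative form.

\begin{proposition}\label{p:neck}
\begin{enumerate}
\item[(i)] We have $\sum_K\sup_K|\nabla u|\leqslant C$, and $\sum_{K\subset\Omega_\delta}\sup_K|\nabla u|=o_\delta$ for each junction. Consequently $E(u)\to4\pi\sum_v|\deg\omega_v|$ and $\deg u=\sum_v\deg\omega_v$.
\item[(ii)] There are at most $C|\log\be|$ cells, and $1\leqslant w\leqslant1+C\be|\log\be|$.
\item[(iii)] For every end, $\Pi(\gamma_{v,\ell})=\be\,(8\pi m(\ell)+o_\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By iterating Lemma \ref{l:three}(a) and using \eqref{eq:int}, we find $|\nabla u|\leqslant C\ee^{-j/2}$ at distance $j$ from the boundary of a neck. Moreover $\nabla u\to0$ within any bounded distance of the thick part of a constant vertex. This proves (i).

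Apply \eqref{eq:poh}, in the stereographic coordinate, to the middle circle of a neck of length $L$. Let $r\to0$ be its radius. On this circle $w\leqslant Cr^{-2\be}$, so the left hand side is at most $Cr^{-2\be}\ee^{-L/2}$. The disc $B$ contains the thick part of a nonconstant vertex $v$ with $r_v\leqslant r$. Hence it contains a set of energy at least $c$ on which $e\geqslant cr^{-2}$. By \eqref{eq:Q} the right hand side is at least $c\be r^{-2\be}$. Thus $L\leqslant2|\log\be|+C$. It follows that all scales exceed a fixed power of $\be$, so that $e\leqslant\be^{-C}$. This gives (ii).

Finally apply \eqref{eq:poh} to $\gamma_{v,\ell}$. The second term on the left is $\be o_\delta$. The disc $B$ has radius at most $\delta$ and carries the energy $4\pi m(\ell)+o_\delta$, while $\int_B\log(1+e)\,dA\leqslant\int_B\sqrt e\,dA\leqslant C\delta$. So (iii) follows from \eqref{eq:Q} and (ii).
\end{proof}

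\subsection{A doubling estimate}

\begin{lemma}\label{l:doubling}
Adjacent cells satisfy $M(K')\leqslant CM(K)$. Hence $\|\nabla u\|_{W^{1,4}(K^*)}\leqslant CM(K)$.
\end{lemma}

\begin{proof}
Call a sequence of pairs $(K,K')$ of adjacent cells a \emph{jump} if $M(K')>0$ and $M(K)/M(K')\to0$. We must show that there is no jump along any subsequence. In a jump $M(K)\to0$. Therefore the number of cells between $K$ and the thick part of any nonconstant vertex tends to infinity, and $\nabla u\to0$ on all cells at bounded distance from $K$.

First, every jump $(K,K')$ is followed, along a subsequence, by a jump $(K',K'')$, and necessarily $K''\ne K$. Otherwise $(u-\text{const})/M(K')$ would subconverge, in the interior of the union of $K'$ and its neighbours, to a harmonic function which is constant on $K$ but not on $K'$.

Second, suppose that a jump lies in a neck $\ell$ and points towards the vertex $v$. If $v$ is nonconstant, take a non-integer $\kappa>n(v,\ell)$. By Lemma \ref{l:three}(b), consecutive ratios stay at least $\ee^\kappa$ until we reach a large fixed distance $j$ from the thick part of $v$. But the corresponding ratio for $\omega_v$ tends to $\ee^{n(v,\ell)}$ as $j\to\infty$. So $v$ must be constant. Then $\nabla u\to0$ uniformly between the jump and $v$, and Lemma \ref{l:three}(b) applies there for every $\kappa$. Thus the last two cylinders before $v$ form a jump.

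By the first observation this jump passes through the thick part of $v$ and enters another neck, pointing away from $v$. Repeating the argument produces an infinite path without backtracking in a finite tree, which is absurd. The last assertion follows from \eqref{eq:int}.
\end{proof}

\section{The Balancing Law and the Expansion of the Energy}\label{s:bubble}

Fix a junction. By Proposition \ref{p:neck}(i) there is a point of the target from which $u(\Omega_\delta)$ deviates by $o_\delta$. Let $\eta$ be an oriented stereographic coordinate which vanishes at that point, scaled so that the metric is $\lambda|d\eta|^2$ with $\lambda=(1+|\eta|^2/4)^{-2}$. We also write $\eta$ for $\eta\circ u$, and $\bar\eta_z$ for $\partial_z\bar\eta$. Take $\delta$ so small that $|\eta|\leqslant1$ on $K^*$ for all $K\subset\Omega_\delta$. In the coordinate $z$ of a cell,
\begin{equation}\label{eq:eta}
\nu e=\lambda(|\eta_z|^2+|\eta_{\bar z}|^2),\qquad
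\nu J=\lambda(|\eta_z|^2-|\eta_{\bar z}|^2),\qquad
\Phi=2w\lambda\,\eta_z\bar\eta_z .
\end{equation}
By Lemma \ref{l:hopf} in the appendix, $|\Phi|\leqslant C\be$. The tension field is $4(\eta_{z\bar z}+(\log\lambda)_\eta\,\eta_z\eta_{\bar z})$, so \eqref{eq:tension} gives
\begin{equation}\label{eq:almost}
\|\eta_z\eta_{\bar z}\|_{L^\infty(K^*)}+\|\eta_{z\bar z}\|_{L^4(K^*)}\leqslant C\be .
\end{equation}

\begin{lemma}\label{l:split}
Let $K\subset\Omega_\delta$ be a cell, and put $a=\sup_K|\eta_z|$ and $b=\sup_K|\eta_{\bar z}|$. Then $ab\leqslant C\be$, and there are single valued holomorphic functions $g,h$ on $K$ with
\[
\|\eta-g-\bar h\|_{C^1(K)}\leqslant C\be .
\]
\end{lemma}

\begin{proof}
Put $M=M(K)$. By \eqref{eq:almost}, subtracting a Newtonian potential of size $O(\be)$ in $C^1$ makes $\eta$ harmonic on $K^*$. So $\eta_z=G_1+O(\be)$ and $\bar\eta_z=G_2+O(\be)$, where $G_1,G_2$ are holomorphic and $|G_1G_2|\leqslant C\be$.

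If $M\leqslant C_1\be$, then $ab\leqslant C\be$ is clear. Otherwise, for large $C_1$, one of the two functions, say $G_1$, satisfies $\sup_K|G_1|\geqslant cM$. Also $\sup_{K^*}|G_1|\leqslant CM$ by Lemma \ref{l:doubling}. By Montel's theorem, each point of $K$ lies in a disc in $K^*$ on whose boundary $|G_1|\geqslant c'M$. The maximum principle gives $|G_2|\leqslant C\be/M$ on $K$. Hence $ab\leqslant C\be$, and therefore $M\min\{a,b\}\leqslant C\be$.

Let $\gamma$ be a boundary circle of $K$. In the coordinate $\eta$, the vector valued forms $(u\times\partial_nu\pm\partial_su)\,ds$ are $2\eta_z\,dz$ and $-2\eta_{\bar z}\,d\bar z$. Their integrals in $\R^3$ are $O(\be M)$ by Lemma \ref{l:flux}, and the differential of the chart varies by $O(M)$ along $\gamma$. Thus
\[
\Big|\int_\gamma\eta_z\,dz\Big|\leqslant CM(\be+a),\qquad
\Big|\int_\gamma\eta_{\bar z}\,d\bar z\Big|\leqslant CM(\be+b).
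\]
The two integrals have sum zero, so both are $O(\be)$. The harmonic part of $\eta$ has the form $g+\bar h+\sum c_j\log|z-z_j|$, where the $z_j$ are the centres of the holes of $K$. We have just shown that $c_j=O(\be)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bubble}]
If the tree has no edge, the assertion is contained in Proposition \ref{p:reduction} below, whose proof is independent of this section. So we assume that there is an edge.

\emph{Step 1: boundary integrals.} For complex functions on an oriented circle $\gamma$ put
\[
\cA(f_1,f_2)=\tfrac12\im\int_\gamma\bar f_1\,df_2 .
\]
This form is symmetric, it is unchanged when constants are added, and $\cA(f,f)$ is the signed area enclosed by $f$. For each circle $\gamma$ which bounds a cell of $\Omega_\delta$, choose a value $\lambda_\gamma$ of $\lambda$ on $\gamma$, take $g,h$ from an adjacent cell, and set
\[
X(\gamma)=\lambda_\gamma\cA(g,g),\qquad Y(\gamma)=\lambda_\gamma\cA(h,h),\qquad Z(\gamma)=\lambda_\gamma\cA(g,\bar h).
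\]
Let $S(\gamma)$ be the signed spherical area enclosed by $\eta|_\gamma$ in the chart. All four quantities change sign with the orientation of $\gamma$.

Put $\ep_K=\be(M(K)+\sqrt\be)$. Using the other adjacent cell changes $dg$ and $dh$ by $O(\be)$, and so changes $X,Y,Z$ by $O(\ep_K)$. By Proposition \ref{p:neck}(i) and (ii),
\begin{equation}\label{eq:errors}
\sum_{K\subset\Omega_\delta}\ep_K=\be\,o_\delta .
\end{equation}
Cauchy's theorem gives $\int_{\partial K}g\,dh=0$. On each boundary circle $\cA(g,\bar h)=O(\be)$ by Lemma \ref{l:split}, and $\lambda$ varies by $O(M(K))$ on $K$. Therefore
\begin{equation}\label{eq:Z}
\sum_{\gamma\subset\partial K}Z(\gamma)=O(\ep_K).
\end{equation}

\emph{Step 2: the balancing law.} Orient $\gamma=\gamma_{v,\ell}$ as part of $\partial\Omega_\delta$, and write $n=n(v,\ell)$. Let $\xi$ be the multiple of $\ee^{\pm(t+i\theta)}$ for which $\gamma=\{|\xi|=\delta\}$ and the neck lies inside $\gamma$. If $v$ is holomorphic, $\eta$ converges in $C^1$ near $\gamma$ to $c\,\xi^n(1+O(\xi))$, with $c\neq0$. On the adjacent cell we then have $b\leqslant C_\delta\be$, and we may take $g=\eta+O_\delta(\be)$. Hence
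\[
Z(\gamma)=-\tfrac12\lambda_\gamma\im\int_\gamma g\,dh
=-\tfrac12\lambda_\gamma\im\int_\gamma\frac{\eta}{\eta_\xi}\,\frac{\Phi}{2w\lambda}\,d\xi+\be o_\delta .
\]
On $\gamma$ we have $\eta/\eta_\xi=(1+o_\delta)\,\xi/n$ and $|\xi^2\Phi|\leqslant C\be$. So $Z(\gamma)=-\Pi(\gamma)/4n+\be o_\delta$. If $v$ is antiholomorphic, we use $\int g\,dh=-\int h\,dg$ and obtain the opposite sign. By Proposition \ref{p:neck}(iii),
\begin{equation}\label{eq:Zend}
Z(\gamma_{v,\ell})=\mp2\pi\be\,\frac{m(\ell)}{n(v,\ell)}+\be o_\delta
\qquad\text{for }(v,\ell)\in\partial^\pm\cJ .
\end{equation}
Sum \eqref{eq:Z} over the cells of $\Omega_\delta$, use \eqref{eq:errors}, divide by $\be$, and let $k\to\infty$ and then $\delta\to0$. This gives the equality in \eqref{eq:balance}.

By following edges away from the root we reach an end $(v,\ell)$ such that $\ell$ separates $v$ from the root. For this end $m(\ell)\geqslant|\deg\omega_v|\geqslant n(v,\ell)$. Hence $\mu(\cJ)\geqslant1$.

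\emph{Step 3: the energy of a junction.} Call a cell of $\Omega_\delta$ \emph{positive} if $b\leqslant a$, and \emph{negative} otherwise. On a positive cell $b^2\leqslant C\be$ and $\nu e=\nu J+2\lambda|\eta_{\bar z}|^2$. On a negative cell $a^2\leqslant C\be$ and $\nu e=-\nu J+2\lambda|\eta_z|^2$. Stokes' theorem and Lemma \ref{l:split} give
\begin{equation}\label{eq:cell}
\int_Ke\,dA=O(\ep_K)+\sum_{\gamma\subset\partial K}
\begin{cases}S(\gamma)+2Y(\gamma),&K\text{ positive},\\-S(\gamma)+2X(\gamma),&K\text{ negative}.\end{cases}
\end{equation}
We add these identities. The circles between cells of equal sign cancel.

Let $\gamma$ separate cells of opposite signs, and orient it as a boundary of the positive one. It contributes $2(S-X+Y)$. On $\gamma$ both $\eta_z$ and $\eta_{\bar z}$ are $O(\sqrt\be)$, so
\[
S=\lambda_\gamma\cA(\eta,\eta)+O(\be^{3/2})=X-Y+2Z+O(\be^{3/2}).
\]
The contribution of $\gamma$ is therefore $4Z(\gamma)+O(\ep_K)$.

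At a holomorphic end the adjacent cell is positive and $Y=O_\delta(\be^2)$. At an antiholomorphic end it is negative and $X=O_\delta(\be^2)$. Summing \eqref{eq:Z} over the positive cells shows that the sum of $Z$ over the separating circles is $-\sum_{\partial^+\cJ}Z+\be o_\delta$. With \eqref{eq:Zend} we arrive at
\begin{equation}\label{eq:junction}
\int_{\Omega_\delta}e\,dA=\sum_{\partial^+\cJ}S(\gamma_{v,\ell})-\sum_{\partial^-\cJ}S(\gamma_{v,\ell})+8\pi\be\mu(\cJ)+\be o_\delta .
\end{equation}

\emph{Step 4: the nonconstant vertices.} Let $\Sigma$ be the thick part of a holomorphic vertex $v$. Cover it by finitely many discs, each mapped by $\omega_v$ into a small cap and with no branch point on its boundary. In a chart on the cap, \eqref{eq:almost} holds on the disc. Thus $\bar\eta_z$ is holomorphic up to $O_\delta(\be)$, and it is $O_\delta(\be)$ on the boundary. By the maximum principle it is $O_\delta(\be)$ throughout. Hence $\int_\Sigma(e-J)\,dA=O_\delta(\be^2)$.

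If we extend $u|_\Sigma$ over each hole with values near the origin of the chart of the corresponding junction, we get a map of degree $\deg\omega_v$. It follows that
\[
\int_\Sigma e\,dA=4\pi|\deg\omega_v|-\sum_\ell S(\gamma_{v,\ell})+O_\delta(\be^2).
\]
For an antiholomorphic vertex the sum has the opposite sign. When we add these identities and \eqref{eq:junction} for all junctions, the areas $S$ cancel. We are left with \eqref{eq:expansion}, with an error $\be o_\delta$. Since no other term depends on $\delta$, this error is $o(\be)$.
\end{proof}

\section{Smooth Limits}\label{s:strong}

The group $\Gamma=SO(3)\times SO(3)$ acts on maps by composition on both sides, and it preserves $\cF_\be$ and $H$. A critical orbit of $H$ is \emph{nondegenerate} if the kernel of the Hessian is the tangent space of the orbit. The first result of this section is a finite-dimensional reduction of the kind described in Chapter 2 of \cite{AM}.

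\begin{proposition}\label{p:reduction}
Suppose that $\al_k\downarrow1$ and that $\al_k$-harmonic maps $u_k$ converge smoothly to $R_0\in\Rat_d$. Then $R_0$ is a critical point of $H$, and $E(u_k)=4\pi d+O(\be_k^2)$.

Conversely, let $\Gamma R_0$ be a nondegenerate critical orbit. For small $\be>0$, a fixed $C^{2,1/2}$-neighbourhood of it contains exactly one $\Gamma$-orbit of $\al$-harmonic maps. This orbit has a representative which is fixed by the stabiliser of $R_0$ and tends smoothly to $R_0$ as $\be\to0$.
\end{proposition}

\begin{proof}
The functional $\cF_\be$ and its Euler--Lagrange operator depend smoothly on $\be$ near $0$ and on $u\in C^{2,1/2}$. Moreover $\cF_0=E$ and $\partial_\be\cF_\be|_{\be=0}=H-E$. Since $E-4\pi d$ is a positive multiple of $\int|\bar\partial u|^2$, the Jacobi fields along $R\in\Rat_d$ are the holomorphic sections of $R^*TS^2$. These form a space of complex dimension $2d+1$, which is therefore $T_R\Rat_d$.

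For $R$ near $\Gamma R_0$ and small $\be$, the implicit function theorem solves the equation modulo $T_R\Rat_d$. It gives a unique small field $\xi_\be(R)=O(\be)$, which is $L^2$-orthogonal to $T_R\Rat_d$, smooth in $(\be,R)$ and $\Gamma$-equivariant. The critical points of $\cF_\be$ near $\Gamma R_0$ are exactly the maps $\exp_R\xi_\be(R)$ for which $R$ is a critical point of
\[
\cF_\be(\exp_R\xi_\be(R))=4\pi d+\be\,h_\be(R).
\]
Here $h_\be(R)$ is smooth in $(\be,R)$ and $\Gamma$-invariant, and $h_0=H-4\pi d$. The first two assertions follow, the second because $R$ is critical for $E$.

In the nondegenerate case take a slice through $R_0$, transverse to the orbit and invariant under the stabiliser. It meets all nearby orbits transversally. The restriction of $h_\be$ to the slice has exactly one critical point near $R_0$. This point is critical for $h_\be$ and is fixed by the stabiliser.
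\end{proof}

\begin{proposition}\label{p:H}
For $d=0,1,2$ the critical points of $H$ on $\Rat_d$ form a single nondegenerate orbit, that of $z^d$.
\end{proposition}

\begin{proof}
The space $\Rat_0$ is a single orbit. Let $d\geqslant1$ and let $R$ be critical. By Lemma \ref{l:convex}, $g_{S^2}$ is the unique round metric on the domain which minimises $H(R)$.

If $d=1$, Jensen's inequality shows that $R^*g_{S^2}$ is a minimiser, so $R$ is a rotation. Lemma \ref{l:convex} also shows that the Hessian is positive on the three-dimensional space of dilations. This settles the case $d=1$.

Let $d=2$. For $s\geqslant0$ let $A_s$ be the dilation of the target
\[
y\mapsto y'=p\,(y_1\cosh s-\sinh s,\ y_2,\ y_3),\qquad p=(\cosh s-y_1\sinh s)^{-1},
\]
where $0$ and $\infty$ lie on the third axis and $\pm1$ on the first. Its conformal factor is $p$, and $p=\cosh s+y_1'\sinh s$. Put $R_s(z)=A_s(z^2)$.

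A rational map of degree two has the form $A\circ z^2\circ B$ with M\"obius transformations $A,B$. A map $z\mapsto cz$ carries the round metric $A^*g_{S^2}$ to some $A_s^*g_{S^2}$, and it can be absorbed in $B$. So, up to a rotation of the target, $R=R_s\circ B$. The measure $e(R_s)\,dA$ is invariant under $z\mapsto-z$ and $z\mapsto1/z$. Hence so is the unique round metric which minimises $H(R_s)$. The only round metric with these symmetries is $g_{S^2}$. Thus $B$ is a rotation, and we may assume that $R=R_s$.

The map $z^2$ has energy density $2r(1+r)$, where $r=(1-y_3^2)^{1/2}$ and $y$ is the image point. So the energy density of $R_s$ at the preimages of $y'$ is
\[
\mathcal E(p,y_3')=2p\sqrt{p^2-y_3'^2}+2(p^2-y_3'^2).
\]
At a fixed point of the domain $\partial_se(R_s)=2y_1'\,e(R_s)$, and $R_s$ pushes $e(R_s)\,dA$ forward to $2\,dA$. Therefore
\[
\frac{d}{ds}H(R_s)=4\int_{S^2}y_1'\log\big(1+\mathcal E(\cosh s+y_1'\sinh s,\ y_3')\big)\,dA(y').
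\]
We have $\partial_p\mathcal E\geqslant4p$. Pairing $y_1'$ with $-y_1'$, we see that the derivative is positive for $s>0$, and at least $cs$ for small $s$. Hence $s=0$.

It remains to examine $z^2$. The tangent space there is $T_0\oplus T_1\oplus T_2$, where $T_j$ is spanned over $\C$ by $z^{2+j}$ and $z^{2-j}$. The circle action $R(z)\mapsto\ee^{-2i\varphi}R(\ee^{i\varphi}z)$ fixes $z^2$ and has weights $\pm j$ on $T_j$. So $dH$ vanishes on $T_1\oplus T_2$. It vanishes on $T_0$ by the symmetry $R(z)\mapsto1/R(1/z)$. Thus $z^2$ is critical, and the $T_j$ are orthogonal for the Hessian.

The space $T_0\oplus T_1$ is generated by the rotations and dilations of the domain, and the Hessian is positive on the dilations by Lemma \ref{l:convex}. The space $T_2$ is generated by the rotations and dilations of the target with horizontal axes. The circle action conjugates each of these dilations to $A_s$, so the Hessian is positive on them too. Its kernel therefore consists of the rotations.
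\end{proof}

\section{Symmetry and Uniqueness in Degree Zero}\label{s:zero}

In this section we use cylindrical coordinates on the whole sphere, in which the standard metric is $(\cosh t)^{-2}(dt^2+d\theta^2)$. We call a smooth map \emph{monotone} if its differential does not vanish at the poles and
\begin{equation}\label{eq:monotone}
\begin{gathered}
u=(\sin f(t)\cos\theta,\ \sin f(t)\sin\theta,\ \cos f(t)),\\
f(-\infty)=0,\qquad f(+\infty)=2\pi,\qquad f'>|\sin f| .
\end{gathered}
\end{equation}

\begin{proposition}\label{p:sym}
Let $\al_k\downarrow1$ and let $u_k$ be $\al_k$-harmonic of degree zero with $E(u_k)\to8\pi$. Then every limiting bubble tree consists of a constant root and two bubbles, of degrees $1$ and $-1$, at antipodal points. For large $k$, $u_k$ is congruent to a monotone map.
\end{proposition}

\begin{proof}
We may pass to subsequences. By Proposition \ref{p:neck} there are exactly two nonconstant vertices, of degrees $1$ and $-1$. Let $e_0$ be the energy density at the root. By \eqref{eq:Q}, the measures $\be^{-1}Q\,dA$ converge to $(e_0-\log(1+e_0))\,dA$ plus a point mass $4\pi$ for each bubble. By \eqref{eq:KW} the limit has its centre of mass at the origin. If the root were nonconstant, a measure of mass less than $4\pi$ would have to balance a point mass $4\pi$. So the root is a constant $y_\infty$, and the two bubbles form at antipodal points.

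\emph{Step 1: choice of coordinates.} Let $y$ lie in a small closed cap around $y_\infty$. Then $-y$ has exactly two preimages $P_1,P_2$, one in each bubble, and they depend continuously on $y$. Take conformal cylindrical coordinates $(t,\theta)$ on $S^2\setminus\{P_1,P_2\}$. After translations in $t$ and $\theta$ the metric has the conformal factor
\[
\nu=\nu_s=(\cosh s\cosh t-\sinh s\cos\theta)^{-2},\qquad s\geqslant0,
\]
and $s\to0$ because $P_1$ and $P_2$ become antipodal. The circle $\{t=0\}$ and its measure $d\theta$ depend continuously on $y$, and $u\to y_\infty$ uniformly on this circle. Sending $y$ to the direction of $\int u(0,\theta)\,d\theta$ thus defines a continuous map of the cap into itself. We choose $y$ to be a fixed point, by Brouwer's theorem.

The bubbles are now located at $t=-T_1$ and $t=T_2$, where $T_i\to\infty$ and $T_i\leqslant C|\log\be|$. In the coordinates $z=\ee^{t+T_1+i\theta}$ and $z=\ee^{T_2-t-i\theta}$ the maps converge on compact subsets of $\C$ to conformal or anticonformal diffeomorphisms $\omega_1,\omega_2$ of the sphere, with $\omega_i(0)=-y_\infty$ and $\omega_i(\infty)=y_\infty$. Since $d\omega_i\neq0$, the rescaled equation has uniformly smooth coefficients, and this convergence is smooth. The $\omega_i$ have opposite orientations and run between $\pm y_\infty$ in opposite directions as $t$ increases. So, after reversing $\theta$ if necessary, $\partial_\theta\omega_i=y_\infty\times\omega_i$ for both.

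Let $\varrho(t)=\max_\theta|\nabla u|$ and $I_R=[-T_1+R,T_2-R]$. Define $o_R$ like $o_\delta$, with $R\to\infty$. By Proposition \ref{p:neck}(i),
\begin{equation}\label{eq:rho}
\sup_\R\varrho+\int_\R\varrho\,dt\leqslant C,\qquad\sup_{I_R}\varrho+\int_{I_R}\varrho\,dt=o_R .
\end{equation}
Put
\[
\cD=\partial_\theta-y\times{},\qquad\psi=\cD u,\qquad\Lambda=\|\nabla\psi\|_{L^2}.
\]
Then $\psi$ is a smooth vector field along $u$. It vanishes at $P_1$ and $P_2$ and has mean zero on $\{t=0\}$. Since $\partial_\theta|\nabla u|^2=2\nabla u\cdot\nabla\psi$ and $|\partial_\theta\log\nu|\leqslant Cs$, we have
\begin{equation}\label{eq:wtheta}
\begin{gathered}
w_\theta=\frac{\be w}{1+e}\Big(\frac{\nabla u\cdot\nabla\psi}{\nu}-e\,\partial_\theta\log\nu\Big),\\
|w_\theta|\,|\nabla u|\leqslant C\be\big(|\nabla\psi|+s|\nabla u|\big).
\end{gathered}
\end{equation}

\emph{Step 2: $s\leqslant C\Lambda$.} Consider $G(\sigma)=\int\nu_\sigma F(|\nabla u|^2/2\nu_\sigma)\,dt\,d\theta$. This is the function of Lemma \ref{l:convex} for the round metric $\nu_0$, with $a\cdot x=\cos\theta/\cosh t$. We have $G'(s)=0$ because $u$ is $\al$-harmonic for $\nu_s$. On a fixed disc in one of the bubbles $D'/D\to0$ and $e\to\infty$, so the lemma and \eqref{eq:Q} give $G''\geqslant c\be$ on $[0,s]$. On the other hand, an integration by parts in $\theta$ gives
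\[
G'(0)=2\int Q'\Big(\frac{|\nabla u|^2}{2\nu_0}\Big)\,\nabla u\cdot\nabla\psi\,\frac{\sin\theta}{\cosh t}\,dt\,d\theta=O(\be\Lambda).
\]
Hence $c\be s\leqslant C\be\Lambda$.

\emph{Step 3: $\Lambda=0$.} Suppose that $\Lambda>0$ along a subsequence. Put $W=\psi/\Lambda$, let $\overline W(t)$ be its mean over $\theta$, and let $j(t)^2=\int|\nabla W|^2d\theta$. Thus $\int j^2dt=1$ and $\overline W(0)=0$. By \eqref{eq:flux},
\[
0=\int\cD(w\,u\times u_t)\,d\theta=\int\big(w_\theta\,u\times u_t+w\,\psi\times u_t+w\,u\times\psi_t\big)\,d\theta .
\]
Also $u\cdot\psi_t=-u_t\cdot\psi$. On a circle, $u$ is constant up to $O(\varrho)$ and $w=1+O(\be|\log\be|)$. Using \eqref{eq:wtheta}, Step 2 and the Poincar\'e inequality on the circle, we obtain
\[
|\overline W'|\leqslant C\varrho\,|\overline W|+C(\varrho+\be|\log\be|)\,j+C\be\varrho .
\]
By Gronwall's inequality, \eqref{eq:rho} and $T_i\leqslant C|\log\be|$, it follows that $|\overline W|\leqslant C$ on $[-T_1,T_2]$ and that
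\begin{equation}\label{eq:Wneck}
\sup_{I_R}|\overline W|=o_R,\qquad\int_{I_R\times S^1}|\nabla u|^2|W|^2=o_R .
\end{equation}

Applying $\cD$ to \eqref{eq:EL} gives
\begin{equation}\label{eq:lin}
\Div\Big(w\nabla W+\frac{w_\theta}{\Lambda}\nabla u\Big)+w|\nabla u|^2W
+\Big(2w\nabla u\cdot\nabla W+\frac{w_\theta}{\Lambda}|\nabla u|^2\Big)u=0 .
\end{equation}
In the coordinate $z$ of either bubble, $W$ is bounded in $W^{1,2}_{\rm loc}(\C)$. By \eqref{eq:wtheta} and Step 2, \eqref{eq:lin} is a linear elliptic system for $W$ which converges smoothly on compact sets to the Jacobi equation of $\omega_i$. So $W$ subconverges smoothly to a Jacobi field $W_i$ on $\C$ with $W_i(0)=0$.

This field has finite Dirichlet integral, and its circle means tend to zero at infinity by \eqref{eq:Wneck}. Hence it lies in $W^{1,2}(S^2)$. As a point has zero capacity, it is a smooth Jacobi field on $S^2$, and $W_i(\infty)=0$. By the description of Jacobi fields in Section \ref{s:strong}, $W_i=d\omega_i(cz\partial_z)$ for some $c\in\C$.

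Let $\mathcal R_\theta$ be the rotation about $y$ through the angle $\theta$. The formula for $W_i$ shows that the limit of $\mathcal R_{-\theta}W$ does not depend on $\theta$. But $\mathcal R_{-\theta}\psi=\partial_\theta(\mathcal R_{-\theta}u)$ has mean zero on every circle. So $W_i=0$, and with \eqref{eq:Wneck} we get $\int|\nabla u|^2|W|^2\to0$. Now test \eqref{eq:lin} with $W$, which is orthogonal to $u$:
\[
1\leqslant\int w|\nabla W|^2=\int w|\nabla u|^2|W|^2+O(\be)\longrightarrow0 .
\]
This contradiction shows that $\Lambda=0$. Hence $\psi=0$ and $s=0$.

\emph{Step 4: monotonicity.} Up to congruence we now have $u=(\phi(t)\ee^{i\theta},u^3(t))$, with the value $(0,0,1)$ at both poles. The real and imaginary parts of $\phi$ solve the same linear equation of second order, by \eqref{eq:EL}, and their Wronskian vanishes by \eqref{eq:flux}. So $\phi$ is real after a rotation. Thus $u$ has the form in the first line of \eqref{eq:monotone}, with $f(-\infty)=0$. After a further rotation by $\pi$, if necessary, $f$ increases across the first bubble.

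Put $\Theta=\frac12w(f'^2-\sin^2f)$. It tends to zero as $t\to\pm\infty$, and \eqref{eq:hopf} becomes
\begin{equation}\label{eq:Theta}
\Theta'=-\nu\,\frac{dQ}{dt},\qquad\text{that is,}\qquad(\Theta+\nu Q)'=\nu'Q .
\end{equation}
For $t\leqslant0$ we have $\nu'\geqslant0$, and $\nu'/\nu\to2$ on the first bubble. So for $t\in I_R$ with $t\leqslant0$,
\[
\Theta(t)=\int_{-\infty}^t\nu'Q\,dt-\nu Q\geqslant\be(c-C\varrho(t)^2).
\]
We fix $R$ so large that this is positive.

On the disc $\{t\leqslant-T_1+R\}$, the radial functions $\ee^{-2T_1}e(u)$ of $z$ converge smoothly to $c_1(1+c_2|z|^2)^{-2}$, with $c_1,c_2>0$. This limit has a nondegenerate maximum at $0$ and negative radial derivative elsewhere. Hence $e(u)$ is strictly decreasing in $t$ on the disc, and $\Theta>0$ there by \eqref{eq:Theta}. The case $t\geqslant0$ is symmetric. Therefore $f'>|\sin f|$ everywhere. Each bubble increases $f$ by approximately $\pi$, so $f(+\infty)=2\pi$.
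\end{proof}

\begin{proposition}\label{p:unique}
For each $\al>1$ there is at most one monotone $\al$-harmonic map.
\end{proposition}

\begin{proof}
We use $f\in(0,2\pi)$ as the independent variable and put $p=dt/df$ and $\sigma=\sin^2f$. Then $p>0$ and $\sigma p^2<1$. With $\nu=(\cosh t)^{-2}$ define
\[
L(f,t,p)=p\,\nu F(e),\qquad e=\tfrac12(p^{-2}+\sigma)\cosh^2t .
\]
One computes $L_p=-(\Theta+\nu Q)$ and $L_t=-p\,\nu'Q$. So \eqref{eq:Theta} says that $\frac{d}{df}L_p=L_t$, and $L_p\to0$ at both ends of the interval.

We claim that $L$ is strictly convex in $(t,p)$ on the convex set $\{p>0,\ \sigma p^2<1\}$. On this set $\log(1+\sigma p^2)$ is convex. Hence
\[
\log e=2\log\cosh t-2\log p+\log(1+\sigma p^2)-\log2
\]
is strictly convex. Moreover
\[
\log L=-\log2p+\log(1+\sigma p^2)+\log\int_0^1(1+\tau e)^\be\,d\tau .
\]
The last term is a strictly increasing convex function of $\log e$, because an integral of logarithmically convex functions is logarithmically convex. So $\log L$, and hence $L$, is strictly convex.

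Let $t_0(f)$ and $t_1(f)$ come from two monotone $\al$-harmonic maps. Their differentials do not vanish at the poles, so $t_i-\log f$ is bounded near $0$ and $t_i+\log(2\pi-f)$ is bounded near $2\pi$. Therefore
\[
\Xi=\big(L_p(f,t_1,p_1)-L_p(f,t_0,p_0)\big)(t_1-t_0)
\]
tends to zero at both ends. Its derivative is
\[
\big(\nabla_{t,p}L(f,t_1,p_1)-\nabla_{t,p}L(f,t_0,p_0)\big)\cdot(t_1-t_0,\ p_1-p_0)\geqslant0 .
\]
So the derivative vanishes identically, and strict convexity gives $t_1=t_0$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:degd}}\label{s:pf}

Consider a sequence $u_k$ as in Theorem \ref{t:bubble}, of degree $d\geqslant0$, and put $N=\sum_v|\deg\omega_v|$. Then $E(u_k)\to4\pi N$ and $N\equiv d\pmod2$. By \eqref{eq:balance} and \eqref{eq:expansion}, exactly one of the following occurs:
\begin{enumerate}
\item[(A)] the convergence is smooth and $N=d$;
\item[(B)] $N\geqslant d+2$ and $E(u_k)>4\pi N$ for large $k$.
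\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:degd}]
The energy bound excludes (B), and Proposition \ref{p:reduction} identifies the limit as a critical point of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U_\al$ be the map near $z^2$ given by Propositions \ref{p:reduction} and \ref{p:H}. It satisfies $U_\al(\ee^{i\varphi}z)=\ee^{2i\varphi}U_\al(z)$.

There are $\al$-harmonic maps of degree zero whose energy tends to $8\pi$; see \cite{LMM2} or Proposition \ref{p:examples} below. By Propositions \ref{p:sym} and \ref{p:unique}, for $\al$ close to $1$ they are congruent to the unique monotone $\al$-harmonic map, which we call $V_\al$. Its bubble tree has a single junction, with $\mu=1$. So \eqref{eq:expansion} gives the stated expansion of $E(V_\al)$.

Suppose that the classification fails. Then there are $\al_k\downarrow1$ and $\al_k$-harmonic maps $u_k$ which satisfy the hypothesis of (i) or (ii), but are not congruent to any of the listed maps. We may assume that they have a fixed degree $d\geqslant0$ and converge to a bubble tree. Let $N_0=3$ if $d$ is odd and $N_0=4$ if $d$ is even, so that $E(u_k)\leqslant4\pi N_0$.

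If $N=N_0$, then (B) is excluded, so $d=N_0$ and $E(u_k)\leqslant4\pi d$. This forces $u_k$ to be holomorphic. Then $\Phi=0$, and $e(u_k)$ is constant by \eqref{eq:hopf}. That is impossible, since a rational map of degree three or four has a branch point.

Hence $N\leqslant2$. In case (A), Propositions \ref{p:reduction} and \ref{p:H} show that for large $k$ the map $u_k$ is constant, a rotation, or congruent to $U_{\al_k}$. In case (B) we have $d=0$ and $N=2$, and $u_k$ is congruent to $V_{\al_k}$ by Propositions \ref{p:sym} and \ref{p:unique}. Either way we have a contradiction.
\end{proof}

\section{$\al$-harmonic Maps just above the Thresholds}\label{s:other}

The examples of degree zero and one in \cite{LMM1,LMM2} are obtained by minimising among rotationally symmetric maps. Replacing the rotations by a single reflection gives examples in every degree.

\begin{proposition}\label{p:examples}
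For every $d\geqslant0$ there are $\al$-harmonic maps $u_\al$ of degree $d$ such that $E(u_\al)\to4\pi(d+2)$ as $\al\downarrow1$.
\end{proposition}

\begin{proof}
Identify $S^2$ with $\C\cup\{\infty\}$. Let $\mathcal X$ be the set of maps in $W^{1,2\al}(S^2,S^2)$ of degree $d$ which commute with complex conjugation and whose restriction to the circle $\R\cup\{\infty\}$ has degree $d+2$.

Let $u\in\mathcal X$, and let $d_+$ and $d_-$ be the degrees of $u|_{\{\im z>0\}}$ over the upper and lower half planes. Then $d_+-d_-=d+2$ and, by symmetry, $d_++d_-=d$. So $d_+=d+1$ and $d_-=-1$, and
\[
E(u)\geqslant\int|J(u)|\,dA\geqslant4\pi(|d_+|+|d_-|)=4\pi(d+2).
\]

For $\ep>0$ consider the smooth map of the sphere
\[
v_\ep(z)=\bar z-\ep\sum_{j=1}^{d+1}\frac1{z-j}.
\]
It takes the value $\infty$ at $1,\dots,d+1$ with positive orientation, and at $\infty$ with negative orientation. On the real line it increases between its poles. Hence $v_\ep\in\mathcal X$. Since $\partial_{\bar z}v_\ep=1$ away from the poles, dominated convergence gives
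\[
E(v_\ep)=4\pi d+\int_\C\frac{8\,dx\,dy}{(1+|v_\ep|^2)^2}\longrightarrow4\pi(d+2)\qquad\text{as }\ep\to0 .
\]

Among maps which commute with conjugation, $\mathcal X$ is open and closed under uniform convergence. Since $W^{1,2\al}$ embeds compactly in $C^0$, the functional $\Ea$ has a minimiser $u_\al$ in $\mathcal X$. It is $\al$-harmonic by the principle of symmetric criticality \cite{Pal}. Finally,
\[
4\pi+E(u_\al)\leqslant2^{1-\al}\Ea(u_\al)\leqslant2^{1-\al}\Ea(v_\ep)\longrightarrow4\pi+E(v_\ep)
\]
as $\al\downarrow1$. Letting $\ep\to0$ completes the proof.
\end{proof}

\appendix

\section{An Estimate for the Hopf Differential}

\begin{lemma}\label{l:hopf}
In the setting of Section \ref{s:necks}, $|\Phi|\leqslant C\be$ on every cell, in the coordinate of that cell.
\end{lemma}

\begin{proof}
Take a point of a cell $K$ and a stereographic coordinate $z$ centred at it, so that $\nu=4(1+|z|^2)^{-2}$. Let $\rho\leqslant1$ be a small fixed multiple of the ratio, at that point, between $|dz|$ and the length element of the cell. Then $B=\{|z|<\rho\}$ lies in $K^*$, and we have to show that $|\Phi(0)|\leqslant C\be\rho^{-2}$ in the coordinate $z$.

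By \eqref{eq:int} and scaling, $|\nabla u|\leqslant C\rho^{-1}$ on $B$ and $\|\nabla^2u\|_{L^4(B)}\leqslant C\rho^{-3/2}$. By Proposition \ref{p:neck}(ii) we have $Q'\leqslant C\be$. Hence
\[
\|\nu\nabla Q\|_{L^4(B)}\leqslant C\be\rho^{-5/2},\qquad\int_{S^2}Q\,dA\leqslant C\be .
\]
Since $\Phi=O(|z|^{-4})$ at infinity, \eqref{eq:hopf} and the Cauchy--Pompeiu formula give
\[
\Phi(0)=\frac1\pi\int_\C\frac{\nu\,\partial_zQ}{z}\,dx\,dy .
\]
Let $\chi$ be a cut-off function supported in $B$, equal to one on $\{|z|<\rho/2\}$, with $|\nabla\chi|\leqslant C/\rho$. Split the integral by means of $\chi$, and integrate by parts in the term which contains $1-\chi$. Then H\"older's inequality yields
\[
|\Phi(0)|\leqslant C\rho^{1/2}\|\nu\nabla Q\|_{L^4(B)}+C\rho^{-2}\int_{S^2}Q\,dA\leqslant C\be\rho^{-2}.\qedhere
\]
\end{proof}

\end{document}
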